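\documentclass[11pt,oneside,a4paper]{amsart}
\usepackage{amsthm,amssymb,amsmath}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\calh}{\mathcal{H}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\calp}{\mathcal{P}}
\newcommand{\calu}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\stab}{Stab}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{mthm}{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
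\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Stability conditions of negative volume]{Bridgeland stability conditions of negative volume on Calabi--Yau manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Riemann bilinear relation fails for Bridgeland stability conditions on Calabi--Yau manifolds. For every elliptic curve $C$ and every $n\ge5$, the standard stability condition on $C^n$ deforms to stability conditions of zero volume and of negative volume. In particular, the categorical systolic inequality proposed by Fan and by Haiden is false. It also fails on a product of three K3 surfaces. The main step is a new inequality for Bridgeland semistable objects on $C^4$, which comes from the Pl\"ucker relation.
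\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Let $X$ be a smooth complex projective variety of dimension $n$ with trivial canonical bundle. When $n=3$, identities between counting invariants of $X$ are explained by walls in the manifold $\stab(X)$ of Bridgeland stability conditions. For instance, Jardim, Lo, Maciocia and Martinez \cite{JLMM} found the wall responsible for the higher rank DT/PT correspondence in Picard rank 1. Stability conditions with proper moduli spaces are now known to exist in every dimension, by Li \cite{Li} and Li--Liu--Liu--Macr\`i--Perry--Stellari--Zhao \cite{LLL}. Much less is known about how far they can be deformed, that is, about which central charges occur.

Mirror symmetry suggests one general constraint. A central charge should behave like the period map of a holomorphic volume form $\Omega$, and such a form satisfies the Riemann bilinear relation $i^{n^2}\int\Omega\wedge\overline\Omega>0$. Let $N(X)$ be the numerical Grothendieck group. Write the central charge of $\sigma\in\stab(X)$ as $Z=\chi(\alpha,\cdot)$, where $\alpha\in N(X)_\C$ and the Euler form is extended bilinearly. The \textit{volume} and the \textit{systole} of $\sigma$ are
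$$ \Vol(\sigma):=i^n\chi(\alpha,\overline\alpha)\in\R, \qquad \sys(\sigma):=\min\{|Z(F)| ~:~ F \text{ is $\sigma$-stable}\}>0 . $$
The volume is positive near the large volume limit. Fan, Kanazawa and Yau \cite{FKY} use $-\log\Vol$ as a Weil--Petersson potential. Fan \cite{Fan} asked whether there is a constant $c_X$ such that
\begin{equation}\label{eq:systolic}
\sys(\sigma)^2\le c_X\,|\Vol(\sigma)|
\end{equation}
for all $\sigma$ in the distinguished component of $\stab(X)$, and Haiden \cite{Ha} proposed such a bound for Calabi--Yau categories. Inequality \eqref{eq:systolic} would force $\Vol>0$ on the whole component.

Positivity holds for elliptic curves, and on the distinguished component for K3 and abelian surfaces \cite{Br1,Br2}. Fan \cite{Fan} proved \eqref{eq:systolic} for K3 surfaces. Haiden \cite{Ha} proved systolic bounds for a large class of central charges on tori, and the threefold $C^3$ was studied by Haiden and Sung \cite{HS}. In this paper we show that both positivity and \eqref{eq:systolic} fail in higher dimension.

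More precisely, let $C$ be any elliptic curve, and let $H_j$ be the class of a fibre of the $j$-th projection $C^n\to C$. By \cite{Liu,LMPSZ} there is a \textit{standard} stability condition $\sigma_n$ on $C^n$ with central charge $\int e^{-i(H_1+\dots+H_n)}\ch$. We prove:

\begin{mthm}\label{mthm1}{\rm [\textbf{= Theorem \ref{thm:volume}}]}
Let $n\ge5$. The connected component of $\stab(C^n)$ containing $\sigma_n$ contains stability conditions with $\Vol=0$ and stability conditions with $\Vol<0$. They satisfy the support property with respect to the full numerical Grothendieck group. In particular, \eqref{eq:systolic} fails for every constant.
\end{mthm}

Thus the Weil--Petersson potential blows up at interior points of the stability manifold, where no object becomes massless. This is not caused by the fundamental group or by holomorphic forms of intermediate degree. It also happens on a product of three K3 surfaces, and on a five-dimensional Calabi--Yau orbifold with $h^{p,0}=0$ for $0<p<5$; see Section \ref{sec:volume}. Our method does not reach dimensions 3 and 4. In particular, we do not settle the question for Calabi--Yau threefolds.

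The theorem follows from an inequality on $C^4$. Let $\eta_j$ be the holomorphic 1-form on the $j$-th factor, scaled so that $\frac i2\eta_j\wedge\overline\eta_j$ represents $H_j$. For $F\in D^b(C^4)$ set
$$ Z(F):=\int e^{-i(H_1+H_2+H_3+H_4)}\ch(F), \qquad W(F):=\int e^{-i(H_1+H_2-H_3-H_4)}\ch(F), $$
$$ t(F):=\int\tau\wedge\ch_2(F), \qquad \tau:=\left(\tfrac i2\right)^2\eta_1\wedge\overline\eta_3\wedge\eta_2\wedge\overline\eta_4 . $$

\begin{mthm}\label{mthm2}{\rm [\textbf{= Theorem \ref{thm:plucker}}]}
Every $\sigma_4$-semistable object $F$ satisfies
$$ |W(F)|+\tfrac1{13}\,|t(F)|\le|Z(F)| . $$
\end{mthm}

We have not tried to optimize the constant. What matters is that $|t|$ appears to the first power. The charges $Z$ and $W$ have the same volume, and $t$ is orthogonal to both. So $W+t/13$ is dominated by $Z$ on semistable objects although its volume is larger. A fifth elliptic factor turns this excess into a negative volume.

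For effective 2-cycles, a linear bound on $|t|$ follows from the Pl\"ucker relation. This is the mechanism behind the nef classes that are not pseudoeffective found by Debarre, Ein, Lazarsfeld and Voisin \cite{DELV}. The difficulty is to pass from cycles to Bridgeland semistable complexes. We degenerate the stability condition on the last two factors until only the degree survives. The objects that become massless on that surface are points and slope stable bundles of degree zero, which are the constituents of the Uhlenbeck space \cite{Ta}. We then move to infinity along a vertical ray, in the spirit of \cite{JMM,JLMM}, and apply a curvature inequality for sheaves. The walls on the way are controlled by induction on a discriminant, a device due to Bayer, Macr\`i and Stellari \cite{BMS}.

The paper has six further sections. Section \ref{sec:BG} fixes notation and states the results we quote. Section \ref{sec:pencils} treats linear families of stability conditions over the upper half plane, and Section \ref{sec:fibres} applies this to products with an elliptic curve. The curvature inequality and the vertical asymptotics are in Section \ref{sec:vertical}. Main Theorem \ref{mthm2} is proved in Section \ref{sec:walls}. Main Theorem \ref{mthm1} and the two further examples are in Section \ref{sec:volume}.


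\section{Background material}\label{sec:BG}

\subsection{Notation}

We work over $\C$, and functors between derived categories are derived.
\begin{itemize}
\item $\HH$ is the upper half plane, with hyperbolic distance $\dist$. We write $y=\im z$ and $y_j=\im z_j$.
\item $C$ is an elliptic curve with origin $o$, and $\calo_C(k):=\calo_C(k\cdot o)$. Numerical and homological equivalence agree on $C^n$, so $\ch$ embeds $N(C^n)$ in $H^*(C,\Q)^{\otimes n}$.
\item $r$ and $d$ are the functionals on $H^*(C)$ that extract the components in $H^0$ and $H^2$. We set
$$ \xi_z:=d-zr, \qquad \xi:=\xi_i . $$
Tensor products of functionals are evaluated on Chern characters. Thus $Z=\xi^{\otimes4}$ and $W=\xi\otimes\xi\otimes\overline\xi\otimes\overline\xi$ in Main Theorem \ref{mthm2}.
\item $\Lambda_n\simeq(\Z^2)^{\otimes n}$ is the quotient of $N(C^n)$ defined by the $2^n$ tensor products of $r$ and $d$.
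\item $\stab_\Lambda(X)$ is the space of stability conditions with the support property for a quotient $\Lambda$ of $N(X)$, and $\stab(X):=\stab_{N(X)}(X)$.
\item The \textit{mass} $m_\sigma(F)$ is the sum of $|Z|$ over the Harder--Narasimhan factors of $F$.
\end{itemize}

\subsection{Deformations of stability conditions}

We use the following standard facts \cite{Br1,BMS}. For a fixed object, stability is an open condition, semistability is a closed condition, and the mass is continuous. The systole is bounded below on compact subsets of $\stab_\Lambda(X)$. The mass is subadditive in exact triangles \cite[Proposition 3.3]{Ik}.

We say that $Z'\in\Hom(\Lambda,\C)$ is \textit{dominated} by $\sigma=(Z,\calp)$ if $|Z'(F)|\le|Z(F)|$ for every $\sigma$-semistable $F$.

\begin{lemma}\label{lem:disc}
If $Z'$ is dominated by $\sigma\in\stab_\Lambda(X)$, then $\sigma$ extends to a continuous family in $\stab_\Lambda(X)$ with central charges $Z+\lambda Z'$, $|\lambda|<1$.
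\end{lemma}
\begin{proof}
Fix $\rho<1$. For small $\delta>0$, the quadratic form $|Z|^2-\rho^2|Z'|^2-\delta\|\cdot\|^2$ is nonnegative on $\sigma$-semistable objects, by the support property. It is negative definite on $\ker(Z+\lambda Z')$ for $|\lambda|\le\rho$. By \cite[Proposition A.5]{BMS} or \cite[Theorem 1.2]{Ba}, an open set containing $\sigma$ is a covering space of the component of $Z$ in the set of charges with negative definite kernel. So the disc $|\lambda|\le\rho$ lifts. Now let $\rho\to1$.
\end{proof}

\subsection{Powers of an elliptic curve}

\begin{theorem}\label{thm:known}
Let $\sigma=(Z,\calp)$ denote an arbitrary point of $\stab_{\Lambda_n}(C^n)$.
\begin{enumerate}
\item There is a point $\sigma_n\in\stab_{\Lambda_n}(C^n)$ with central charge $\xi^{\otimes n}$.
\item All skyscraper sheaves are $\sigma$-stable of the same phase, and $\sigma$ is determined by $Z$ and this phase.
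\item $\sigma$ is invariant under translations and under $\Pic^0(C^n)$.
\item Let $\pi$ be multiplication by a positive integer on one factor, and let $\Psi$ be $\pi^*$ or $\pi_*$. Then $(Z\circ\Psi,\Psi^{-1}\calp)$ is a stability condition.
\item Let $\iota:Y\hookrightarrow C^n$ be a smooth subvariety with $\iota_*\iota^*\calp(\phi)\subset\calp[\phi,\infty)$ for all $\phi$. Then $(Z\circ\iota_*,\iota_*^{-1}\calp)$ is a stability condition on $Y$.
\end{enumerate}
\end{theorem}

Item (1) is from \cite{Liu,LMPSZ} and item (2) is from \cite{FLZ,LMPSZ}; they are stated in this form in \cite[Theorems 5.1 and 5.2]{Li}. The other items are due to Polishchuk \cite[Theorem 3.5.1 and Section 2]{Po}. For (4), see also \cite[Section 6]{BMS} and the proof of \cite[Lemma 5.3]{Li}.

Let $\calu_n\subset\Hom(\Lambda_n,\C)$ be the set of central charges of points of $\stab_{\Lambda_n}(C^n)$. It is open and $\C^*$-invariant. By (2), a charge $Z\in\calu_n$ determines its stability condition up to an even shift. We can therefore speak of \textit{$Z$-semistable objects} and of the mass $m_Z$. Moreover, a continuous family in $\calu_n$ with simply connected base lifts to a continuous family of stability conditions.

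Consider one factor of $C^n$. Tensoring by $\calo_C(1)$ and the Fourier--Mukai transform along that factor generate an action of $\SL_2(\Z)$ on $(r,d)$. They act on $H^1(C)$ by Hodge isometries, so for $n=4$ they preserve $|t|$. If $\pi$ is multiplication by $k$ on that factor, then $\frac1k\pi^*$ and $\frac1k\pi_*$ act on $(r,d)$ by $\operatorname{diag}(k^{-1},k)$ and its inverse, and they act trivially on $H^1(C)$. Together these matrices generate $\SL_2(\Q)$. We conclude:

\begin{lemma}\label{lem:symmetry}
The set $\calu_n$ is invariant under $\SL_2(\Q)^n$. In particular, if $\xi\otimes Z_0\in\calu_n$, then $\xi_z\otimes Z_0\in\calu_n$ for all $z\in\HH$. The function
$$ M(Z'):=\sup\big\{\,|t(F)|/|Z'(F)| ~:~ F\text{ is $Z'$-semistable}\,\big\} $$
on $\calu_4$ is invariant under $\SL_2(\Q)^4$ and lower semicontinuous.
\end{lemma}
\begin{proof}
The invariance of $\calu_n$ follows from Theorem \ref{thm:known}(4). The second claim holds because $\calu_n$ is open and every $\SL_2(\Q)$-orbit in $\HH$ is dense. Each generator $\gamma$ above, and its inverse, is induced up to a scalar by a functor sending $(Z'\circ\gamma)$-semistable objects to $Z'$-semistable objects. This gives the invariance of $M$. Finally, the supremum can be taken over stable objects, and stability is open.
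\end{proof}


\section{Pencils of stability conditions}\label{sec:pencils}

\begin{definition}
A \textit{pencil} is a continuous family $(\sigma_z)_{z\in\HH}$ in some $\stab_\Lambda(X)$ with central charges $a-zb$, where $a,b\in\Hom(\Lambda,\C)$. Its \textit{discriminant} is the quadratic form $Q:=\im(\overline ab)$. We write $m_z$ for the mass of $\sigma_z$.
\end{definition}

For every $z\in\HH$ we have
\begin{equation}\label{eq:Q}
4y\,Q=|a-zb|^2-|a-\overline zb|^2 .
\end{equation}
For the pencils constructed in \cite{Liu}, the next lemma is Liu's quadratic inequality.

\begin{lemma}\label{lem:pick}
In any pencil, every $\sigma_z$-semistable object $F$ satisfies $Q(F)\ge0$.
\end{lemma}
\begin{proof}
Suppose $Q(F)<0$. Then $\zeta(F):=a(F)/b(F)$ lies in $\HH$. With $D=\dist(z,\zeta(F))$, the values on $F$ satisfy
$$ \frac{|a-zb|}{|a-\overline zb|}=\tanh\frac D2, \qquad \frac{|a-zb|}{\sqrt y}=2\sqrt{-Q}\,\sinh\frac D2 . $$
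Over the stable factors of $F$, the quantity $|a-zb|$ is additive and $|a-\overline zb|$ is subadditive. Hence some stable factor $F'$ has $Q(F')<0$ and $\dist(z,\zeta(F'))\le D$.

Replace $F$ by $F'$, and move $z$ along the geodesic towards $\zeta(F')$. The charge of $F'$ vanishes at the endpoint, so $F'$ becomes strictly semistable before we reach it. At the first such point we repeat the procedure.

The total length of the path is at most $D$, so it stays in a compact set. On this set, $|a-zb|/\sqrt y\ge\delta>0$ for all semistable objects. For the current object this quantity decreases along the geodesics, and it drops by at least $\delta$ at each repetition. This cannot happen infinitely often.
\end{proof}

\begin{corollary}\label{cor:pick}
If $\sigma=(Z,\calp)$ extends to a continuous family with central charges $Z+\lambda Z'$, $|\lambda|<1$, then $Z'$ is dominated by $\sigma$.
\end{corollary}
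\begin{proof}
Put $\lambda=(z-i)/(z+i)$ and multiply the charges by $z+i$. We obtain a pencil with $a=i(Z-Z')$, $b=-(Z+Z')$ and $Q=|Z|^2-|Z'|^2$.
\end{proof}

\begin{lemma}\label{lem:wall}
Let $z\in\HH$, and let $e_j=(a_j,b_j)\in\C^2$ be finitely many nonzero vectors with $Q(e_j)\ge0$ such that the numbers $a_j-zb_j$ lie on one ray. Then either all $e_j$ lie on one real ray, or $Q(\sum e_j)>\sum Q(e_j)$.

Consequently, if $F$ is $\sigma_z$-semistable in a pencil, then either $F$ is semistable in a neighbourhood of $z$, or all its stable factors have discriminant smaller than $Q(F)$.
\end{lemma}
\begin{proof}
Put $p_j=|a_j-zb_j|$ and $s_j=a_j-\overline zb_j$, so that $|s_j|\le p_j$ and $p_j>0$. By \eqref{eq:Q},
$$ 4y\Big(Q\big(\textstyle\sum e_j\big)-\sum Q(e_j)\Big)=2\sum_{j<k}\big(p_jp_k-\re(s_j\overline s_k)\big) . $$
Each term is nonnegative, and it vanishes only if $s_j/p_j=s_k/p_k$, that is, $e_j/p_j=e_k/p_k$. For the last claim, apply this to the stable factors of $F$. If their vectors lie on one real ray, then they remain stable of a common phase near $z$.
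\end{proof}

\begin{lemma}\label{lem:lipschitz}
In any pencil, every object $F$ satisfies
$$ \frac{m_{z'}(F)}{\sqrt{y'}}\le e^{\dist(z,z')/2}\,\frac{m_z(F)}{\sqrt y} . $$
\end{lemma}
\begin{proof}
For a vector $(a,b)$ with $Q>0$ we have $|a-zb|/\sqrt y=2\sqrt Q\cosh\big(\frac12\dist(z,\overline a/\overline b)\big)$. So $|a-zb|/\sqrt y$ satisfies the stated estimate, and by continuity it does so whenever $Q\ge0$.

The stable factors of $F$ at $z$ remain stable nearby. By Lemma \ref{lem:pick} and subadditivity of the mass, the lemma holds for $z'$ close to $z$. Since the mass is continuous, the estimate propagates along the geodesic from $z$ to any $z'$.
\end{proof}


\section{Adding an elliptic factor}\label{sec:fibres}

Write $C^n=C\times Y$ with $Y=C^{n-1}$, where $C$ is any one of the factors. Let $p:C\times Y\to Y$ be the projection. For $x\in C$, let $\iota_x:Y\to C\times Y$ be the fibre over $x$, and put $F_x:=\iota_x^*F$.

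Throughout this section we fix $Z_0\in\Hom(\Lambda_{n-1},\C)$ with $\xi\otimes Z_0\in\calu_n$. By Lemma \ref{lem:symmetry} we obtain a pencil $\sigma_z=(\xi_z\otimes Z_0,\calp_z)$, with
$$ a(F)=Z_0(p_*F), \qquad b(F)=Z_0(F_x) . $$
The argument for the following lemma is that of \cite[Lemma 2.3]{Li}.

\begin{lemma}\label{lem:fibre}
There is a stability condition $(Z_0,\calp_Y)\in\stab_{\Lambda_{n-1}}(Y)$ such that $\calp_Y=\iota_{x*}^{-1}\calp_z$ for all $x$ and $z$. If $F\in\calp_z(\phi)$, then $F_x\in\calp_Y[\phi,\phi+1]$ for all $x$, and $F_x\in\calp_Y(\phi,\phi+1)$ for all but finitely many $x$.
\end{lemma}
\begin{proof}
An object is invariant under tensoring by $\Pic^0(C)$ if and only if it is supported on finitely many fibres. By Theorem \ref{thm:known}(3), and because $\Pic^0(C)$ is divisible, this invariance passes to Harder--Narasimhan factors and to stable factors. Objects on distinct fibres are orthogonal. Hence all these factors of an object supported over $x$ are supported over $x$.

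Now use the triangle $F(-x)\to F\to\iota_{x*}F_x$. Let $G$ be the last Harder--Narasimhan factor of $\iota_{x*}F_x$. Since $G(x)\simeq G$, one of $\Hom(F,G)$ and $\Hom(F[1],G)$ is nonzero. So $G$ has phase at least $\phi$. Similarly, the first factor maps nontrivially to $F$ or to $F[1]$, so it has phase at most $\phi+1$. Equality in either bound forces $F$ to have a stable factor supported over $x$, which happens for finitely many $x$.

Theorem \ref{thm:known}(5) now gives the stability condition on $Y$, and it inherits the support property. It does not depend on $x$ or $z$, by Theorem \ref{thm:known}(2).
\end{proof}

\begin{lemma}\label{lem:push}
For every object $F$ and every $k\in\Z$ we have $m_{Z_0}\big(p_*(F(k))\big)\le\frac83\,m_{i-k}(F)$. If $k\ge1$, then
$$ m_{Z_0}\big(p_*(F(k))\big)\le5\,m_{ik}(F) . $$
\end{lemma}
\begin{proof}
We have $m_i(F(-o))=m_{i+1}(F)$ and $e^{\dist(i,i+1)/2}=\frac{1+\sqrt5}2$. The triangle $F(-o)\to F\to\iota_{o*}F_o$ and Lemma \ref{lem:lipschitz} give
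$$ m_{Z_0}(F_o)\le m_i(F)+m_{i+1}(F)\le\tfrac83\,m_i(F) . $$
Let $\Phi$ be the twist by $\calo_C(k)$ followed by the Fourier--Mukai transform along $C$. Then $\Phi(F)_o\simeq p_*(F(k))$, and $\Phi$ acts by $(r,d)\mapsto(d+kr,-r)$. Hence $\xi_i\circ\Phi=-i\,\xi_{i-k}$ and $m_i(\Phi F)=m_{i-k}(F)$. This proves the first inequality.

For $k\ge1$ we have $\cosh\dist(ik,i-k)=k+\frac1{2k}$, so $e^{\dist(ik,i-k)}\le3k$. Lemma \ref{lem:lipschitz} gives $m_{i-k}(F)\le\sqrt3\,m_{ik}(F)$, and $\frac83\sqrt3<5$.
\end{proof}

The next statement is a mass-Hom bound of the kind proved in \cite{LLL}.

\begin{corollary}\label{cor:support}
For every $A\in D^b(C^n)$ there is a constant $c_A$ such that $\sum_j\dim\Hom(A,F[j])\le c_A\,m_{\sigma_n}(F)$ for all $F$. In particular, $\sigma_n\in\stab(C^n)$.
\end{corollary}
\begin{proof}
For $A=\calo_C(-k)^{\boxtimes n}$, apply Lemmas \ref{lem:push} and \ref{lem:lipschitz} to each factor in turn; on a point, the mass is the total dimension. The objects $A$ satisfying the bound form a thick subcategory, and the powers of an ample line bundle generate $D^b(C^n)$ \cite{Or}. Finally, $|\chi(A,F)|\le c_A|\xi^{\otimes n}(F)|$ for semistable $F$, which is the support property for $N(C^n)$.
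\end{proof}

\begin{proposition}\label{prop:product}
If $Z'\in\Hom(N(C^{n-1}),\C)$ is dominated by $\sigma_{n-1}$, then $\overline\xi\otimes Z'$ and $\xi\otimes Z'$ are dominated by $\sigma_n$.
\end{proposition}
\begin{proof}
The second claim is the complex conjugate of the first claim for $\overline{Z'}$. Take $Z_0=\xi^{\otimes(n-1)}$, so that $Q$ has integer values. For an object $F$ put $a'=Z'(p_*F)$, $b'=Z'(F_x)$ and
$$ h_F(z):=|a'-\overline zb'|^2-|a-zb|^2 . $$
Suppose that $h_F(z)>0$ for some $z\in\HH$ and some $\sigma_z$-semistable $F$. Choose such a pair with $Q(F)$ minimal.

The function $h_F$ is a Hermitian form in the homogeneous coordinates of $z\in\mathbb P^1(\C)$. So the set $D$ where it is positive is an open disc, or the complement of at most one point. In particular $D\cap\HH$ is connected. Wherever $F$ is semistable in $D\cap\HH$, one of its stable factors $F'$ has $h_{F'}>0$, by the triangle inequality. By minimality and Lemma \ref{lem:wall}, $F$ is then semistable nearby. Hence $F$ is semistable on all of $D\cap\HH$.

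We claim that $D$ meets $\mathbb P^1(\R)$. By Lemma \ref{lem:pick}, the zero $\zeta\in\mathbb P^1(\C)$ of $a-zb$ lies outside $\HH$. If $\zeta\in D$, the claim follows because $D$ is connected. Otherwise $\overline{a'}-z\overline{b'}$ also vanishes at $\zeta$. Then $h_F$ is a positive multiple of $|a-zb|^2$, and $D=\mathbb P^1(\C)\setminus\{\zeta\}$.

So $D$ contains a point of $\mathbb P^1(\Q)$. Applying an autoequivalence along $C$, we may assume that this point is $\infty$. Then
$$ |Z'(F_x)|>|Z_0(F_x)|, $$
and $F$ is $\sigma_z$-semistable for all $z\in\HH$ with $|z|\gg0$. If $Z_0(F_x)=0$, then Lemma \ref{lem:fibre} gives $F_x=0$ for general $x$, which contradicts the displayed inequality. So $b(F)\ne0$. As $z$ runs over large semicircles, the phase $\phi$ of $F$ sweeps out intervals whose length tends to 1. Since $F_x\in\calp_Y[\phi,\phi+1]$ for all these $\phi$, the object $F_x$ is semistable. This contradicts the hypothesis on $Z'$.
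\end{proof}


\section{Vertical asymptotics}\label{sec:vertical}

From now on we write $C^4=S\times B$, where $S$ is the product of the first two factors and $B$ is the product of the last two. Let $p:C^4\to B$ be the projection, and put $H:=H_3+H_4$. On $B$ we have
$$ \xi\otimes\xi=g-if, \qquad f:=H\cdot\ch_1, \qquad g:=\ch_2-\ch_0 . $$
By Proposition \ref{prop:product}, $W$ is dominated by $\sigma_4$. So $Z+\lambda W\in\calu_4$ for $|\lambda|<1$, by Lemma \ref{lem:disc}. Up to scalars, these are the charges $\xi\otimes\xi\otimes(g-wf)$ with $w\in\HH$. Lemma \ref{lem:symmetry} then gives
\begin{equation}\label{eq:three}
\xi_{z_1}\otimes\xi_{z_2}\otimes(g-wf)\in\calu_4 \qquad\text{for all } z_1,z_2,w\in\HH .
\end{equation}
This family is a pencil in each of its three variables. For $z=(z_1,z_2)\in\HH^2$ and $\eps\ge0$, set
$$ Z_z^\eps:=\xi_{z_1}\otimes\xi_{z_2}\otimes(f+i\eps g) . $$
For $\eps>0$ this is a multiple of the charge \eqref{eq:three} with $w=i/\eps$. We denote its mass by $m_z^\eps$.

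\subsection{The limit mass}

The pencil in $w$ has $a=\xi_{z_1}\otimes\xi_{z_2}\otimes g$ and $b=Z_z^0$. Therefore
\begin{equation}\label{eq:monotone}
|Z_z^\eps|^2=|b|^2+2\eps\,Q+\eps^2|a|^2 ,
\end{equation}
which is nondecreasing in $\eps\ge0$ on every class with $Q\ge0$. Arguing with stable factors as in Lemma \ref{lem:lipschitz}, we see that $m_z^\eps(F)$ is nondecreasing in $\eps$ for every $F$. We define the \textit{limit mass}
$$ m_z^0(F):=\lim_{\eps\to0}m_z^\eps(F)\ \ge\ |Z_z^0(F)| . $$
It is subadditive in exact triangles. It is continuous in $z$, because the estimate of Lemma \ref{lem:lipschitz} for the pencils in $z_1$ and $z_2$ does not depend on $\eps$.

\subsection{An inequality for sheaves}

Fix positive integers $l_1,l_2$. Let $L$ be the line bundle $\calo_C(l_1)\boxtimes\calo_C(l_2)$ on $S$, pulled back to $C^4$. For a sheaf $G$ on $C^4$ put
$$ \delta(G):=\ch_1(G)\cdot L^2\cdot H, \qquad h(G):=\ch_2(G)\cdot L\cdot H . $$
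Thus $\delta$ is a positive multiple of the degree on the fibres $\{s\}\times B$.

\begin{lemma}\label{lem:sheaves}
\begin{enumerate}
\item If $G$ has dimension at most $2$, then $2\sqrt{l_1l_2}\,|t(G)|\le h(G)$.
\item If $G$ is torsion-free, $\delta(G)=0$, and $\delta(G')\le0$ for all $G'\subset G$, then $2\sqrt{l_1l_2}\,|t(G)|\le-h(G)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\theta_j=\sqrt{l_j}\,\eta_j$ for $j=1,2$, and $\theta_j=\eta_j$ for $j=3,4$. Then $L$ and $H$ are represented by
$$ \omega_L=\tfrac i2(\theta_1\wedge\overline\theta_1+\theta_2\wedge\overline\theta_2), \qquad \omega_H=\tfrac i2(\theta_3\wedge\overline\theta_3+\theta_4\wedge\overline\theta_4). $$

(1) Consider a complex 2-plane, with Pl\"ucker coordinates $p_{jk}$ given by $\theta_j\wedge\theta_k$. The forms $\sqrt{l_1l_2}\,\tau$ and $\omega_L\wedge\omega_H$ restrict to it as
$$ p_{12}\overline p_{34} \qquad\text{and}\qquad |p_{13}|^2+|p_{14}|^2+|p_{23}|^2+|p_{24}|^2 $$
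times the same volume form. By the relation $p_{12}p_{34}=p_{13}p_{24}-p_{14}p_{23}$, the modulus of the first is at most half of the second. Now integrate over the effective cycle $\ch_2(G)$.

(2) Choose a maximal chain of saturated subsheaves with $\delta=0$. Since $t$ and $h$ are additive, we may replace $G$ by one of the successive quotients. Then $\delta(G')\le-1$ for all $G'\subset G$ with $0<\rk G'<\rk G$. The same holds for $G^{**}$. Applying (1) to $G^{**}/G$, we may assume that $G$ is reflexive.

We have $(RL+H)^3=3R^2L^2H+3RLH^2$. The numbers $\ch_1(G')\cdot LH^2$ are bounded above for $G'\subset G$, because $L$ and $H$ are nef. Hence $G$ is slope stable for $R\omega_L+\omega_H$ when $R\gg0$. By Bando--Siu \cite{BS}, $G$ carries an admissible Hermite--Einstein metric on its locally free locus. Its curvature is square integrable, and its Chern--Weil forms represent $\ch_1(G)$ and $\ch_2(G)$ as currents \cite[Section 3]{SW}.

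Write $\frac i{2\pi}$ times the curvature as $\frac i2\sum\Theta_{jk}\,\theta_j\wedge\overline\theta_k$, so that $\Theta_{jk}^*=\Theta_{kj}$. Put
$$ \Theta_S=\Theta_{11}+\Theta_{22}, \qquad \Theta_B=\Theta_{33}+\Theta_{44}, \qquad e=\sum_{j\le2<k}|\Theta_{jk}|^2 . $$
With respect to the volume form $\prod_j\frac i2\theta_j\wedge\overline\theta_j$, we have
$$ h(G)=\int\big(\tr(\Theta_S\Theta_B)-e\big), $$
$$ \sqrt{l_1l_2}\,|t(G)|=\Big|\int\tr(\Theta_{31}\Theta_{42}-\Theta_{32}\Theta_{41})\Big|\le\frac12\int e . $$
The Hermite--Einstein equation is $R^{-1}\Theta_S+\Theta_B=\mu\cdot\mathrm{id}$ for a constant $\mu$. Also $\int\tr\Theta_B=0$, because $\delta(G)=0$. Hence
$$ \int\tr(\Theta_S\Theta_B)=-R\int|\Theta_B|^2\le0, $$
and so $-h(G)\ge\int e$.
\end{proof}

\subsection{Growth of the limit mass}

\begin{proposition}\label{prop:vertical}
Let $z(k):=(ikl_1,ikl_2)$ for positive integers $k$. Every $F\in D^b(C^4)$ satisfies
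$$ \liminf_{k\to\infty}\ \frac1k\,m^0_{z(k)}(F)\ \ge\ \frac2{25}\sqrt{l_1l_2}\,|t(F)| . $$
\end{proposition}
\begin{proof}
For a sheaf $N$ on $B$, let $N_+\subset N$ be the step of the slope Harder--Narasimhan filtration made of the torsion and of the factors of positive slope. Set
$$ \rho(N):=f(N_+)-f(N/N_+)=\max_{N'\subset N}\big(2f(N')-f(N)\big)\ \ge0 . $$
By \cite{Br2}, the tilt of $\operatorname{Coh}(B)$ at slope zero is the heart of a stability condition with charge $-\eps g+if=i(f+i\eps g)$. The mass of a complex is at least the sum of the values of $f$ on its cohomology objects for this heart. That sum equals the sum of the values of $\rho$ on its cohomology sheaves.

Apply Lemma \ref{lem:push} to the two factors of $S$, and let $\eps\to0$. By Serre vanishing we obtain, for $k\gg0$,
\begin{equation}\label{eq:rho}
\sum_j\rho\big(p_*(\calh^j(F)\otimes L^k)\big)\le25\,m^0_{z(k)}(F) .
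\end{equation}
So it suffices to prove, for each sheaf $E$ on $C^4$, that
$$ \ell:=\liminf_{k\to\infty}\ \frac1k\,\rho\big(p_*(E\otimes L^k)\big)\ \ge\ 2\sqrt{l_1l_2}\,|t(E)| . $$
We may assume that $\ell$ is finite. For a fixed subsheaf $G\subset E$ and $k\gg0$, Riemann--Roch gives
$$ \rho\big(p_*(E\otimes L^k)\big)\ \ge\ \frac{k^2}2\big(2\delta(G)-\delta(E)\big)+k\big(2h(G)-h(E)\big)+O(1) . $$
Taking $G=0$ and $G=E$ shows that $\delta(E)=0$. It follows that $\delta(G)\le0$ for every $G$, and that
\begin{equation}\label{eq:ell}
\ell\ge2h(G)-h(E) \qquad\text{whenever } \delta(G)=0 .
\end{equation}

Let $T\subset E$ be the torsion subsheaf, and let $T_2\subset T$ be the maximal subsheaf of dimension at most 2. Since $\ch_1(T)$ is effective, $\delta(T)=0$. So $T/T_2$ is supported on $\Gamma\times B$ for a curve $\Gamma\subset S$. The form $\eta_1\wedge\eta_2$ vanishes on every surface in $\Gamma\times B$, hence $t(T/T_2)=0$. Average \eqref{eq:ell} over $G=T_2$ and $G=T$, and apply Lemma \ref{lem:sheaves}:
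$$ \ell\ \ge\ h(T_2)-h(E/T)\ \ge\ 2\sqrt{l_1l_2}\,\big(|t(T_2)|+|t(E/T)|\big)\ \ge\ 2\sqrt{l_1l_2}\,|t(E)| . \qedhere $$
\end{proof}


\section{Wall-crossing for the limit mass}\label{sec:walls}

We now bring the estimate of Proposition \ref{prop:vertical} back from infinity. For $F\in D^b(C^4)$, let $u(F)\in\Z^4$ be the vector with entries $u_{rr}=(r\otimes r\otimes f)(F)$, $u_{rd}=(r\otimes d\otimes f)(F)$, and so on. Then
$$ Z_z^0=u_{dd}-z_1u_{rd}-z_2u_{dr}+z_1z_2u_{rr} . $$
Put $q(u):=u_{rd}u_{dr}-u_{rr}u_{dd}$ and $q(F):=q(u(F))$. The map
\begin{equation}\label{eq:uab}
u\longmapsto(a,b)=(u_{dd}-z_2u_{dr},\ u_{rd}-z_2u_{rr})
\end{equation}
is an isomorphism $\R^4\to\C^2$, with $Z_z^0=a-z_1b$ and $\im(\overline ab)=y_2\,q(u)$. By \eqref{eq:Q}, on the cone $q\ge0$ the norm $\|u\|$ is bounded by a multiple of $|Z_z^0(u)|$, locally uniformly in $z$.

\begin{definition}
An object $F$ is \textit{limit semistable} at $z\in\HH^2$ if $q(F)\ge0$ and $m_z^0(F)=|Z_z^0(F)|$. We allow $Z_z^0(F)=0$.
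\end{definition}

\begin{lemma}\label{lem:decomposition}
Let $z_1,z_2\in\HH\cap\Q[i]$. Every object $F$ is an iterated extension of objects $F_j$ that are limit semistable at $z$, with $\sum_j|Z_z^0(F_j)|=m_z^0(F)$.
\end{lemma}
\begin{proof}
An object that is $Z_z^\eps$-semistable for all small $\eps>0$ is limit semistable. Indeed, $q\ge0$ follows from Lemma \ref{lem:pick} for the pencil in $z_1$ by letting $\eps\to0$.

We claim that every $Z_z^\eps$-semistable object $G$ is an iterated extension of limit semistable objects $G_j$ with $\sum|Z_z^0(G_j)|\le|Z_z^\eps(G)|$. The discriminant $Q$ of the pencil in $w$ has discrete values, so we can use induction on $Q(G)\ge0$. If $G$ is semistable on all of $(0,\eps]$, the claim follows from \eqref{eq:monotone}. Otherwise let $[\eps',\eps]$ be the largest interval with right endpoint $\eps$ on which $G$ is semistable. By Lemma \ref{lem:wall}, the stable factors of $G$ at $\eps'$ have smaller discriminant. The moduli of their charges add up to $|Z_z^{\eps'}(G)|\le|Z_z^\eps(G)|$, so the claim follows by induction.

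Apply the claim to the Harder--Narasimhan factors of $F$. For each $\eps>0$ we obtain a decomposition with
$$ m_z^0(F)\le\sum_j|Z_z^0(F_j)|\le m_z^\eps(F) . $$
The image of $Z_z^0$ is discrete, so the middle term takes finitely many values for $\eps\le1$. Hence it equals $m_z^0(F)$ for small $\eps$.
\end{proof}

\begin{proposition}\label{prop:limit}
Every $F\in D^b(C^4)$ satisfies $|t(F)|\le13\,m^0_{(i,i)}(F)$.
\end{proposition}
\begin{proof}
For an object $F$, set
$$ \Omega(F):=\big\{z\in\HH^2 ~:~ \sqrt{y_1y_2}\,|t(F)|>13\,|Z_z^0(F)|\big\} . $$
Call $F$ \textit{bad} if it is limit semistable at some point of $\Omega(F)$. By Lemma \ref{lem:decomposition}, it suffices to show that there are no bad objects. Suppose that $F$ is bad with $q(F)$ minimal.

\smallskip
\textbf{Step 1.} The autoequivalences along the two factors of $S$ act on the matrix $u$ through $\SL_2(\Z)\times\SL_2(\Z)$. They preserve $q$ and $|t|$. After the corresponding change of $z$, they also preserve $|Z_z^0|/\sqrt{y_1y_2}$ and $m_z^0/\sqrt{y_1y_2}$. By the Smith normal form, we may therefore assume that $u_{rr}=u_{dd}=0$ for $F$. Then
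$$ |Z_z^0(F)|=|z_1u_{rd}+z_2u_{dr}| . $$
Since $\sqrt{y_1y_2}$ is concave, $\Omega(F)$ is a nonempty open convex cone. It is invariant under $z\mapsto-\overline z$, so it contains $(il_1,il_2)$ for some positive integers $l_1,l_2$.

\smallskip
\textbf{Step 2.} We show that $F$ is limit semistable on all of $\Omega(F)$. The condition is closed, because $m_z^0$ is continuous. Suppose that it is not open at some $z_*\in\Omega(F)$. Then there are points $z^{(\nu)}\to z_*$, with coordinates in $\Q[i]$, at which $F$ is not limit semistable.

Decompose $F$ at each $z^{(\nu)}$ by Lemma \ref{lem:decomposition}. The nonzero vectors $u(F_j)$ are bounded in norm and in number. Passing to a subsequence, they form a fixed list $u_1,\dots,u_s$. These do not all lie on one ray, since $F$ is not limit semistable at $z^{(\nu)}$. In the limit,
$$ \sum_j|Z^0_{z_*}(u_j)|=m^0_{z_*}(F)=|Z^0_{z_*}(F)| , $$
so the numbers $Z^0_{z_*}(u_j)$ do lie on one ray. By Lemma \ref{lem:wall} and \eqref{eq:uab}, $q(F)>\sum q(u_j)$. Hence every factor $F_j$, including those with $u(F_j)=0$, has $q(F_j)<q(F)$.

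On the other hand, at $z=z^{(\nu)}$ with $\nu\gg0$ we have
$$ \sqrt{y_1y_2}\,|t(F)|>13\,m_z^0(F)=13\sum_j|Z_z^0(F_j)| . $$
So some $F_j$ is bad, which contradicts minimality.

\smallskip
\textbf{Step 3.} By Steps 1 and 2, for all $k\ge1$ we have
$$ \frac1k\,m^0_{z(k)}(F)=|Z^0_{z(1)}(F)|<\frac1{13}\sqrt{l_1l_2}\,|t(F)| . $$
Since $\frac1{13}<\frac2{25}$, this contradicts Proposition \ref{prop:vertical}.
\end{proof}

\begin{theorem}\label{thm:plucker}
Every $\sigma_4$-semistable object $F$ satisfies $|W(F)|+\frac1{13}|t(F)|\le|Z(F)|$.
\end{theorem}
\begin{proof}
For $0<\eps\le1$ and $\lambda=\frac{\eps-1}{\eps+1}$ we have
$$ Z^\eps_{(i,i)}=i\,\frac{1+\eps}2\,(Z+\lambda W) . $$
Since $m^0\le m^\eps$, Proposition \ref{prop:limit} gives $M(Z+\lambda W)\le13$ for $\lambda\in(-1,0]$, where $M$ is as in Lemma \ref{lem:symmetry}.

A rotation in $\mathrm{SO}_2(\Q)$, acting on the third factor, multiplies $\xi$ by some $e^{i\vartheta}$ and $\overline\xi$ by $e^{-i\vartheta}$. It sends $Z+\lambda W$ to $e^{i\vartheta}(Z+e^{-2i\vartheta}\lambda W)$. Such rotations are dense, so Lemma \ref{lem:symmetry} gives
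\begin{equation}\label{eq:uniform}
M(Z+\lambda W)\le13 \qquad\text{for all } |\lambda|<1 .
\end{equation}

By Corollary \ref{cor:support} and Lemma \ref{lem:disc}, the charges $Z+\lambda W$ lift to a continuous family through $\sigma_4$ in $\stab(C^4)$. Fix $c\in\C$ with $|c|=\frac1{13}$. By \eqref{eq:uniform}, the charge $ct$ is dominated by every member of this family. Lemma \ref{lem:disc} shows that, for each $\lambda$, the path
$$ s\longmapsto Z+\lambda W+s\lambda c\,t, \qquad s\in[0,1], $$
lifts to $\stab(C^4)$. The central charge map is a local homeomorphism of Hausdorff manifolds, so these lifts depend continuously on $\lambda$ by the monodromy theorem.

Their endpoints form a continuous family through $\sigma_4$ with charges $Z+\lambda(W+ct)$, $|\lambda|<1$. By Corollary \ref{cor:pick}, $W+ct$ is dominated by $\sigma_4$. The argument of $c$ is arbitrary, and the theorem follows.
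\end{proof}

\begin{example}\label{ex:diagonal}
A skyscraper sheaf has $|W|=|Z|=1$ and $t=0$. The structure sheaf of the surface $\{(x,x',x,x')\}\subset C^4$ has $|Z|=4$, $W=0$ and $t=1$. In particular, $t$ is nonzero on $N(C^4)$ for every elliptic curve $C$.
\end{example}


\section{Stability conditions of negative volume}\label{sec:volume}

For $n\ge5$, consider the charges
$$ Z_\lambda:=\xi^{\otimes n}+\lambda\,\big(W+\tfrac1{13}t\big)\otimes\overline\xi\otimes\xi^{\otimes(n-5)} . $$

\begin{theorem}\label{thm:volume}
There is a continuous family $(\sigma_{n,\lambda})_{|\lambda|<1}$ in $\stab(C^n)$, with $\sigma_{n,0}=\sigma_n$ and central charges $Z_\lambda$. There is a constant $\kappa>0$ such that
$$ \Vol(\sigma_{n,\lambda})=2^n\big(1-(1+\kappa)|\lambda|^2\big) . $$
Thus the volume vanishes for $|\lambda|=(1+\kappa)^{-1/2}$ and is negative for larger $|\lambda|<1$. In particular, \eqref{eq:systolic} fails for every constant.
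\end{theorem}
\begin{proof}
By Theorem \ref{thm:plucker} and Proposition \ref{prop:product}, the coefficient of $\lambda$ in $Z_\lambda$ is dominated by $\sigma_n$. The family exists by Corollary \ref{cor:support} and Lemma \ref{lem:disc}.

Suppose that a charge on $C^n$ is written as $\int\Omega\wedge\ch$, where $\Omega$ is a complex combination of algebraic classes. Then its volume is $i^n\int\Omega\wedge\overline\Omega{}^\vee$, where $\vee$ acts by $(-1)^k$ on $H^{2k}$. This Hermitian form is multiplicative under exterior products. On $C$, the charges $\xi$ and $\overline\xi$ correspond to $e^{-iH_1}$ and $e^{iH_1}$. They are orthogonal, with volumes $2$ and $-2$. Hence $Z$ and $W$ both have volume $16$.

The K\"unneth components of an algebraic class on $C^4$ are algebraic. The algebraic classes in $H^1(C)^{\otimes4}$ are primitive of type $(2,2)$, so the intersection form is positive definite on them by the Hodge--Riemann relations. Let $\theta$ be the orthogonal projection of $\tau$ to their complex span. Then $t=\int\theta\wedge\ch$, and $\theta\ne0$ by Example \ref{ex:diagonal}. So $t$ has volume $\int\theta\wedge\overline\theta>0$. It is orthogonal to $W$, whose class lies in $H^{\mathrm{even}}(C)^{\otimes4}$. Therefore
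$$ \Vol(\sigma_{n,\lambda})=2^{n-4}\Big(16-|\lambda|^2\Big(16+\frac1{169}\int\theta\wedge\overline\theta\Big)\Big) . $$
The last claim holds because the systole of a stability condition is positive.
\end{proof}

These stability conditions descend to quotients. The volume is defined by the same formula on a Calabi--Yau orbifold.

\begin{corollary}\label{cor:quotient}
Let $n\ge5$, and let $G\subset\operatorname{Aut}(C,o)^n$ preserve both $\tau$ and $\eta_1\wedge\dots\wedge\eta_n$. Then the Calabi--Yau orbifold $[C^n/G]$ carries a continuous family of stability conditions, with the support property for its full numerical Grothendieck group, whose volumes are $|G|\cdot\Vol(\sigma_{n,\lambda})$.
\end{corollary}
\begin{proof}
The group $G$ fixes $\sigma_n$, by Theorem \ref{thm:known}(2), and it fixes every $Z_\lambda$. So it fixes every $\sigma_{n,\lambda}$, by uniqueness of lifts. Let $\pi:C^n\to[C^n/G]$ be the quotient map. By \cite[Proposition 2.2.3]{Po} and \cite{MMS}, there is a continuous family of stability conditions with charges $Z_\lambda\circ\pi^*$, in which $F$ is semistable exactly when $\pi^*F$ is.

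The bound of Corollary \ref{cor:support} holds for each $\sigma_{n,\lambda}$, by Lemma \ref{lem:lipschitz} applied to the pencil in $\lambda$. Since $\Hom(A,F[j])\subset\Hom(\pi^*A,\pi^*F[j])$, this bounds $|\chi(A,F)|$ by a multiple of the mass, and the support property follows.

Finally, write $Z_\lambda=\chi(\alpha,\cdot)$, so that $\alpha$ is $G$-invariant. Then $Z_\lambda\circ\pi^*=\chi(\pi_*\alpha,\cdot)$ and $\chi(\pi_*\alpha,\pi_*\overline\alpha)=|G|\,\chi(\alpha,\overline\alpha)$.
\end{proof}

\subsection{First example: a simply connected manifold}

Let $n=6$, and let $G=\{\pm1\}^3$ act on $C^2\times C^2\times C^2$. It preserves $\tau$ and the volume form. By the McKay correspondence \cite{BKR}, $[C^6/G]$ is derived equivalent to $K\times K\times K$, where $K$ is the Kummer K3 surface of $C^2$. Hence this simply connected sixfold has stability conditions of volume zero, and \eqref{eq:systolic} fails on the component containing them.

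\subsection{Second example: no intermediate holomorphic forms}

Let $C$ have an automorphism of order 3, let $n=5$, and put
$$ G:=\big\{(g_1,\dots,g_5)\in\mu_3^5 ~:~ g_1g_2=g_3g_4,\ \ g_1g_2g_3g_4g_5=1\big\} . $$
This group preserves $\tau$ and the volume form. The characters of $\mu_3^5$ that are trivial on $G$ have exponents $(j+k,\,j+k,\,j-k,\,j-k,\,j)$ with $j,k\in\Z/3$. If $k\ne0$, then all three residues occur among these exponents. So the only $G$-invariant holomorphic forms on $C^5$ are the constants and the multiples of $\eta_1\wedge\dots\wedge\eta_5$. Thus $[C^5/G]$ has $h^{p,0}=0$ for $0<p<5$. By Corollary \ref{cor:quotient}, the volume changes sign on a connected family of stability conditions on this orbifold.

\end{document}
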